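\documentclass[11pt]{article}

\usepackage[b5paper,top=2.5cm,left=2cm,bottom=2.5cm,right=2cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{The Bianchi Universes in Which Scalar-Tensor Gravity with Scalar-Matter Direct Coupling Relaxes to General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the flat Friedmann universe, a massless scalar coupled directly to matter is driven toward general relativity by the combined potential $\ln A(\varphi)+\ln C(\varphi)$. We determine in which of the Bianchi types I--VIII this mechanism works for all expanding initial data. The potential is bounded below, mildly regular and otherwise arbitrary. Matter is any collisionless gas of massive particles in class A, and comoving dust in class B. For a non-constant potential, we prove that the coupling strength $\alpha+\hat\beta$ tends to zero in every solution if and only if the symmetry group admits no left-invariant metric of negative sectional curvature. Types III and VIII are borderline. In type VIII the density parameter behaves as $3/(2\ln t)$, yet the attraction is complete, and we find its exact logarithmic rate. The proof also shows that particle momenta decay in every expanding massive Einstein--Vlasov model of class A other than type IX, with no smallness or extra symmetry assumption.
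\end{abstract}

\paragraph{keywords:} scalar-tensor gravity; scalar-matter coupling; attractor mechanism; Bianchi models

\section{Introduction}\label{sec1}

The attractor mechanism of Damour and Nordtvedt~\cite{DN} explains how a massless partner of the graviton can be weakly coupled today. In the matter era the scalar rolls to a minimum of $\ln A(\varphi)$, where its coupling strength $\alpha$ vanishes. Ref.~\cite{DP} carried this idea over to field-dependent particle masses. Kim and Kim~\cite{KK} multiplied the matter Lagrangian by a function $C$ and argued that the relevant potential is then $\ln A+\ln C$, with slope $\alpha+\hat\beta$. The same action had been studied in Ref.~\cite{MH}, including the special class in which the scalar decouples from dust. Conditions for convergence with general coupling functions were discussed in Ref.~\cite{SAN}.

These works use isotropic universes, and the outcome is known to depend on the geometry. Ref.~\cite{SKW} found that in the open Friedmann universe the scalar stops short of the minimum. Ref.~\cite{MW} found the approach to general relativity in Bianchi type I, which is anisotropic but spatially flat. Asymptotic results for wider classes of Bianchi models~\cite{BCI}, and the recent convergence theorems of Ref.~\cite{recent}, rely on a self-interacting potential. To our knowledge, the fate of the massless, matter-driven mechanism under general anisotropic curvature has not been determined.

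Peculiar velocities add a second difficulty. Ultrarelativistic particles do not source the scalar, and an anisotropic universe may blueshift them. Even in general relativity, the expected decay of the velocity dispersion has been proved only under extra symmetry~\cite{RT} or for data close to special solutions~\cite{Nu}. Ref.~\cite{BV} gives a current survey.

In this paper we treat both difficulties without approximation. The attraction holds for all data in types I, II, III, VI$_0$, VII$_0$, VIII and VI$_h$ with $-1<h<0$. It fails on open sets of data in types IV, V, VII$_h$ and VI$_h$ with $h<-1$. The first list contains both generic ever-expanding non-tilted families, VIII and the exceptional VI$_{-1/9}$. We do not need to find the limit of the geometry. It is enough to bound the growth of the volume.

In Sect.~\ref{sec2} we specify the theory in Jordan frame. In Sect.~\ref{sec3} we pass to Einstein frame, state the result and prove it in three cases. Sect.~\ref{sec4} gives the conclusion and the limits of the result.

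\section{Jordan frame version}\label{sec2}

We take the action of Ref.~\cite{KK} without self-interacting potential,
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\tfrac12\left(F(\phi)R-\omega(\phi)(\partial\phi)^2\right)+C(\phi)L_m^{(0)}\right],
\end{equation}
where $F$, $C$ and $2\omega F+3F_\phi^2$ are positive. Subscripts $\phi$ and $\varphi$ denote derivatives. Matter consists of collisionless particles of unit bare mass. Each contributes $-\int C\,ds$ to the action, so no choice of a fluid Lagrangian is involved.

Define
\begin{equation}
\tilde g_{\mu\nu}=Fg_{\mu\nu},\qquad A=F^{-1/2},\qquad
\frac{d\varphi}{d\phi}=\frac{\sqrt{2\omega F+3F_\phi^2}}{2F},\qquad m(\varphi)=AC .
\end{equation}
The action becomes
\begin{equation}\label{action}
S=\int d^4x\sqrt{-\tilde g}\left[\tfrac12\tilde R-\tilde g^{\mu\nu}\varphi_{,\mu}\varphi_{,\nu}\right]-\sum\int m(\varphi)\,d\tilde s .
\end{equation}
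Thus the combined potential is the logarithm of the particle mass, and its slope is
\begin{equation}
\alpha+\hat\beta=\frac{m_\varphi}{m}
=-\frac{F}{\sqrt{2\omega F+3F_\phi^2}}\left(\frac{d\ln F}{d\phi}-2\frac{d\ln C}{d\phi}\right).
\end{equation}
The special class $F\propto C^2$ is the case of constant $m$.

The particles follow geodesics of $C^2g_{\mu\nu}=m^2\tilde g_{\mu\nu}$. The post-Newtonian deviations of this metric from general relativity are proportional to $(\alpha+\hat\beta)^2$~\cite{DEF}. We therefore say that a solution \emph{relaxes to general relativity} if $\alpha+\hat\beta\to0$ and the change of $\varphi$ per Hubble time tends to zero.

We assume that $m$ is smooth on the real line and that
\begin{equation}\label{H}
m\ge m_->0,\qquad m_\varphi,\ m_{\varphi\varphi}\ \text{are bounded on each set }\{m\le\text{const}\}.
\end{equation}
This holds whenever $\ln A+\ln C\to\infty$ as $|\varphi|\to\infty$, whatever the number or degeneracy of its critical points. It also allows monotonic examples such as $m=1+e^{-\varphi}$. The lower bound cannot be dropped, because in Brans--Dicke theory $m$ is an exponential and the coupling strength is constant.

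\section{Einstein frame version}\label{sec3}

From now on we omit tildes. The metric is $-dt^2+\gamma(t)$, where $\gamma(t)$ is a left-invariant metric on a simply connected group $G$ of Bianchi type I--VIII. It need not be diagonal. Type III is VI$_{-1}$, and VII$_h$ means $h>0$. We use the standard curvature and constraint formulas for these models~\cite{WE,Milnor}.

Let $k=\frac12\gamma^{-1}\dot\gamma$ and $\theta=\tr k$. Let $\mathrm{Ric}$ and $\mathcal R$ be the Ricci tensor and scalar curvature of $\gamma$. In all these types $\mathcal R\le0$. For symmetric matrices, $X\cdot Y=\tr XY$ and $|X|^2=X\cdot X$.

In class A (types I, II, VI$_0$, VII$_0$, VIII), the initial distribution of momenta $\mathbf p$ is any compactly supported probability measure. This includes tilted dust, several dust streams, and a hot anisotropic gas. In class B (the other types) we take comoving dust, $\mathbf p=0$. In both cases left-invariant particle fluxes have no divergence, so the volume per particle $V$ obeys $\dot V=\theta V$.

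Write $E=\sqrt{m^2+|\mathbf p|^2}$, and let $\langle\cdot\rangle$ be the average over particles. The density, energy current, stress and mean pressure are
\begin{equation}
\rho=\frac{\langle E\rangle}{V},\qquad j=\frac{\langle\mathbf p\rangle}{V},\qquad
\Pi=\frac{\langle\mathbf p\otimes\mathbf p/E\rangle}{V},\qquad P=\tfrac13\tr\Pi .
\end{equation}
With $D_t$ the covariant derivative along the normal, the action \eqref{action} gives
\begin{align}
D_tk+\theta k&=-\mathrm{Ric}+\Pi+\tfrac12(\rho-3P)I,\label{evol}\\
\theta^2-|k|^2&=-\mathcal R+2\rho+2\dot\varphi^2,\qquad \operatorname{div}k=-j,\label{con}\\
\frac{d}{dt}(V\dot\varphi)&=-\tfrac12\mu\,m_\varphi,\qquad \mu=\langle m/E\rangle .\label{scalar}
\end{align}
Each particle moves with Hamiltonian $E$, so that
\begin{equation}\label{part}
\frac{d}{dt}|\mathbf p|^2=-2k(\mathbf p,\mathbf p).
\end{equation}

Let $\bar p(t)$ be the largest value of $|\mathbf p|$, and let $\Omega=3\rho/\theta^2$. The letters $c$ and $K$ denote positive constants, which may depend on the solution and change from line to line.

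\medskip
\noindent\textbf{Theorem.} \emph{Assume \eqref{H}. Every solution with $\theta(0)>0$ exists for all $t\ge0$, and the following holds as $t\to\infty$.}
\begin{enumerate}
\item[(a)] \emph{In types I, II, VI$_0$, VII$_0$ and VI$_h$ with $-1<h<0$, we have $\Omega\ge c$. In types III and VIII, we have $\Omega\ge c/\ln t$. In all these types every solution satisfies}
\[
\alpha+\hat\beta\to0,\qquad \dot\varphi/\theta\to0,\qquad \bar p\to0 .
\]
\emph{If $\varphi$ tends to a point $\varphi_*$ with $\lambda=(\ln m)_{\varphi\varphi}(\varphi_*)>0$, then $\alpha+\hat\beta$ is $O(t^{-c})$ in the first group of types and $O((\ln t)^{-c})$ in the second.}
\item[(b)] \emph{In type VIII, $\Omega\ln t\to3/2$. If $\varphi\to\varphi_*$ with $\lambda>0$, then either}
\begin{equation}\label{lograte}
|\alpha+\hat\beta|=(\ln t)^{-\lambda+o(1)}
\end{equation}
\emph{or $\alpha+\hat\beta=O(t^{-c})$. The law \eqref{lograte} occurs at every nondegenerate minimum.}
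\item[(c)] \emph{In types IV, V, VII$_h$ and VI$_h$ with $h<-1$, for every $\varphi_0$ and $\epsilon>0$ there is a nonempty open set of dust data for which $\varphi$ converges and $|\varphi(t)-\varphi_0|<\epsilon$ for all $t\ge0$.}
\end{enumerate}

We first derive the estimates common to all types, and then consider the types separately.

\paragraph{Expansion.} Eqs.~\eqref{evol} and \eqref{con} give the Raychaudhuri equation
\begin{equation}\label{ray}
\dot\theta=-|k|^2-2\dot\varphi^2-\tfrac12(\rho+3P),
\end{equation}
and the constraint gives $\theta^2\ge3\rho+3\dot\varphi^2$ and $|k|\le|\theta|$. Hence $\theta$ stays positive and decreases.

The field equations and the particle trajectories form an ordinary differential equation in a Banach space, the momenta being continuous functions of their initial values. The constraints propagate by the Bianchi identities. Since $k$ and $\dot\varphi$ are bounded, $\gamma$, $\gamma^{-1}$, $\varphi$ and $\bar p$ are bounded on finite intervals. The solution is therefore global, as in Ref.~\cite{Rendall}.

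Introduce
\begin{equation}
\tau=\ln\frac{V}{V(0)},\qquad Q=V\theta^2,\qquad \eta=\int_0^\tau\frac{d\tau}{Q},
\end{equation}
and let a prime denote $d/d\tau=\theta^{-1}d/dt$. By the trace of \eqref{evol} and by \eqref{ray},
\begin{equation}\label{kappa}
\kappa\equiv1+\frac{\dot\theta}{\theta^2}=\frac{-\mathcal R+\frac32(\rho-P)}{\theta^2}\in\left(0,\tfrac23\right),\qquad Q'=(2\kappa-1)Q .
\end{equation}
As $d(1/\theta)/dt=1-\kappa$, both $t\theta$ and $\tau/\ln t$ lie between positive constants at late times. Also $Q\ge3V\rho\ge3m_-$ and $\Omega=3V\rho/Q\ge3m_-/Q$.

\paragraph{Momenta.} Take any unit vector $e$ and put $y=k(e,e)/\theta$. Let $v$ be the part of $ke$ orthogonal to $e$, and let $\hat k$ be the trace-free part of the block of $k$ on $e^\perp$. Then
\[
|k|^2=\theta^2y^2+\tfrac12\theta^2(1-y)^2+|\hat k|^2+2|v|^2,
\]
and Eq.~\eqref{ray} becomes
\begin{equation}\label{key}
1+2y-2\kappa=3y^2+\frac{2|\hat k|^2+4|v|^2+4\dot\varphi^2+\rho+3P}{\theta^2}\ \ge\ \frac{m_-}{Q}.
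\end{equation}
Choose $e$ along the momentum of a moving particle. By \eqref{part} and \eqref{kappa}, the left side of \eqref{key} is $-(\ln Q|\mathbf p|^2)'$. Therefore
\begin{equation}\label{mom}
\bar p^{\,2}\le\frac{K}{Q}\,e^{-m_-\eta},\qquad
\int_0^\infty\bar p^{\,2}d\tau\le K\int e^{-m_-\eta}d\eta<\infty .
\end{equation}
In particular the momenta are bounded, even if some directions contract, and $c\le\mu\le1$.

\paragraph{Scalar field.} Put $\zeta=V\theta\dot\varphi$. Eq.~\eqref{scalar} reads
\begin{equation}\label{master}
\varphi'=\frac{\zeta}{Q},\qquad \zeta'=-(1-\kappa)\zeta-\tfrac12\mu\,m_\varphi .
\end{equation}
For dust in the flat Friedmann universe, this is the master equation of Refs.~\cite{DN,KK}. The energy per particle, $\mathcal E=V(\rho+\dot\varphi^2)$, obeys
\begin{equation}\label{energy}
\mathcal E'=-\frac{\zeta^2}{Q}-\frac{V\,k\cdot\Pi}{\theta}\le-\frac{\zeta^2}{Q}+\frac{\bar p^{\,2}}{m_-}.
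\end{equation}
By \eqref{mom}, $\mathcal E$ has a finite limit, and
\begin{equation}\label{bounds}
m\le V\rho\le K,\qquad \int_0^\infty\frac{\zeta^2}{Q}\,d\tau<\infty .
\end{equation}
By \eqref{H}, $m_\varphi$ and $m_{\varphi\varphi}$ are then bounded along the solution. So is $\zeta$, because $1-\kappa\ge1/3$. Next,
\[
\left(\frac{\zeta m_\varphi}{Q}\right)'
=\frac1Q\left(-\tfrac12\mu m_\varphi^2-\kappa\zeta m_\varphi+\frac{m_{\varphi\varphi}\zeta^2}{Q}\right)
\le\frac{-c\,m_\varphi^2+K\zeta^2}{Q}.
\]
The function being differentiated is bounded, so $\int m_\varphi^2\,d\eta<\infty$.

Suppose that $\eta\to\infty$. Since $dm_\varphi/d\eta=m_{\varphi\varphi}\zeta$ is bounded, $m_\varphi$ is a square-integrable Lipschitz function of $\eta$ on a half-line. It therefore tends to zero. Eqs.~\eqref{master} and \eqref{mom} now give
\begin{equation}\label{crit}
\eta\to\infty\quad\Longrightarrow\quad \alpha+\hat\beta\to0,\quad\zeta\to0,\quad\varphi'\to0,\quad\bar p\to0 .
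\end{equation}
This is a nonlinear counterpart of Smith's criterion for a strongly damped oscillator~\cite{Smith}. If $m\to\infty$ at both ends and its critical points are isolated, $\varphi$ converges to one of them, since its limit set is compact and connected.

To obtain a rate, suppose also that $\varphi\to\varphi_*$ with $\lambda>0$. Put $\psi=\varphi-\varphi_*$ and write $\frac12\mu m_\varphi=b\psi$, so that $b\to b_*=\frac12\lambda m(\varphi_*)$. For a small fixed $\epsilon>0$, let $W=b_*\psi^2+(\zeta^2+\epsilon\psi\zeta)/Q$. Then $c\psi^2\le W\le K(\psi^2+\zeta^2)$, and at late times
\[
QW'=2(b_*-b)\psi\zeta-\zeta^2+\epsilon\left(\frac{\zeta^2}{Q}-\kappa\psi\zeta-b\psi^2\right)\le-cW .
\]
Hence
\begin{equation}\label{rate}
|\alpha+\hat\beta|\le Ke^{-c\eta}.
\end{equation}
By \eqref{crit} and \eqref{rate}, part (a) follows once we show that $Q\le K$ in the first group of types and $Q\le K(1+\tau)$ in the second.

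\bigskip
\noindent\textbf{1) Case of types I, II, VI$_0$, VII$_0$ and VI$_h$ with $-1\le h<0$}
\medskip

In types I--VII the Lie algebra has a two-dimensional abelian ideal. Let $e=e_1$ be its unit normal, and let $B$ be the restriction of $\ad_{e_1}$ to the ideal. Write the symmetric part of $B$ as $aI+\hat B$, with $\tr\hat B=0$ and $a\ge0$. Then
\begin{equation}\label{curv}
-\mathcal R=6a^2+|\hat B|^2,\qquad \mathrm{Ric}_{22}+\mathrm{Ric}_{33}=-4a^2 .
\end{equation}
Class A has $a=0$. In type VI$_h$ the eigenvalues of $B$ are $a(1\pm|h|^{-1/2})$, so $|\hat B|^2\ge\tr(B-aI)^2=2a^2/|h|$.

Since the ideal is fixed in time, $D_te_1=-v$ and $\dot a=-k_{11}a$. Put $x=1-y$ and $\xi=2a/\theta$. The trace of \eqref{evol} over the ideal gives
\begin{equation}\label{xxi}
x'=-\kappa x+\xi^2+\frac{2|v|^2+\rho-\Pi_{11}}{\theta^2},\qquad \xi'=(x-\kappa)\xi .
\end{equation}
Eq.~\eqref{key} implies
\begin{equation}\label{xcon}
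\kappa+\frac{2|v|^2}{\theta^2}\le2x-\tfrac32x^2,\qquad\text{and hence}\quad 0<x<\tfrac43 .
\end{equation}
Eqs.~\eqref{kappa} and \eqref{curv} give $\xi\le2/3$ and, in type VI$_h$,
\begin{equation}\label{kxi}
2\kappa\ge\left(3+|h|^{-1}\right)\xi^2 .
\end{equation}
Finally, $(\operatorname{div}k)(X)=\tr(k\,\ad_X)-\tr\ad_{kX}$. In class B, where $j=0$, the momentum constraint is therefore
\begin{equation}\label{momcon}
2\hat B\cdot\hat k=\theta^2\xi(2-3x),\qquad (B^T+2aI)v=0 .
\end{equation}
It forces $v=0$ unless $h=-1/9$.

Consider first class A, or $-1/9\le h<0$. Then $\xi^2\le\kappa/6$. Eliminating $v$ from \eqref{xxi} by \eqref{xcon}, and using \eqref{bounds}, we get
\[
x'\le-\kappa\left(x+\tfrac56\right)+2x-\tfrac32x^2+\frac KQ .
\]
In the derivative of $\Psi=\ln Q+2\ln(x+\frac56)$ the terms with $\kappa$ cancel:
\begin{equation}
\Psi'\le\frac{3x(1-x)-\frac56}{x+\frac56}+\frac KQ\le-\frac1{26}+\frac KQ .
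\end{equation}

Consider next $-1\le h<-1/9$. Now $v=0$, and $z=x+\xi$ obeys $z'=(\xi-\kappa)z+m/Q$. Take the locally Lipschitz function $\Psi=\ln Q+4\ln\max(z,\frac18)$. Almost everywhere on the set $z\le1/8$, Eq.~\eqref{xcon} gives $\Psi'=2\kappa-1\le4x-1\le-1/2$. Where $z>1/8$, Eq.~\eqref{kxi} gives
\begin{equation}
\Psi'\le-\left(3+|h|^{-1}\right)\xi^2+4\xi-1+\frac KQ\le-\frac{1-|h|}{1+3|h|}+\frac KQ .
\end{equation}

In both ranges $\Psi-\ln Q$ is bounded. Hence $(e^\Psi)'\le-\sigma e^\Psi+K$, with $\sigma=0$ in type III and $\sigma>0$ otherwise. It follows that $Q\le K(1+\tau)$ in type III and $Q\le K$ in the other types, as required. The functions $e^{\Psi}$ are similar in form to the monotone functions used for non-tilted perfect fluids in Ref.~\cite{WE}.

\bigskip
\noindent\textbf{2) Case of type VIII}
\medskip

In an orthonormal frame the structure constants define a symmetric matrix $n$, which obeys $D_tn=kn+nk-\theta n$. We choose the orientation so that its eigenvalues are $-\nu<0$ and $n_2,n_3>0$. Let $e=e_1$ be the eigenvector of $-\nu$. Write the block on $e_1^\perp$ as $n_\perp=\bar nI+\hat n$, with $\tr\hat n=0$. Then
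\begin{equation}\label{curv8}
-\mathcal R=\tfrac12\nu^2+2\nu\bar n+|\hat n|^2\le\tfrac23\theta^2,\qquad \mathrm{Ric}_{11}=\tfrac12\nu^2-|\hat n|^2,
\end{equation}
and the trace-free part of the Ricci tensor on $e_1^\perp$ is $(2\bar n+\nu)\hat n$. In an eigenframe of $n$ the momentum constraint gives $(n_2+\nu)|k_{12}|=|j_3|$ and $(n_3+\nu)|k_{13}|=|j_2|$. Thus
\begin{equation}\label{twist}
V|v|^2\le\frac{\chi^2\bar p^{\,2}}{Q},\qquad \chi\equiv\frac{\theta}{\min(n_2,n_3)} .
\end{equation}

Differentiating $ne_1=-\nu e_1$ gives $D_te_1=w$, where $w=-(n_\perp+\nu)^{-1}(n_\perp-\nu)v$. In particular $|w|\le|v|$. Transport the other two frame vectors by $D_te_i=-w_ie_1$. In this frame the components obey
\begin{align}
\dot\nu&=(2k_{11}-\theta)\nu,\qquad
\dot{\bar n}=-k_{11}\bar n+\hat k\cdot\hat n,\qquad
\dot{\hat n}=-k_{11}\hat n+2\bar n\hat k,\label{neq}\\
\dot{\hat k}&=-\theta\hat k-(2\bar n+\nu)\hat n+\Xi,\qquad|\Xi|\le3P+2|v|^2,\label{keq}\\
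\dot k_{11}&=-\theta k_{11}+|\hat n|^2-\tfrac12\nu^2+\Pi_{11}+\tfrac12(\rho-3P)+2w\cdot v .\label{k11}
\end{align}
Here $\Xi$ is the trace-free part of $\Pi-w\otimes v-v\otimes w$ on $e_1^\perp$. Eq.~\eqref{neq} implies
\begin{equation}\label{scal}
(\ln V\nu)'=2y,\qquad(\ln n_2n_3)'=-2y .
\end{equation}
The quantity $u=\hat k\cdot\hat n/\bar n$ satisfies $|u|\le\sqrt2\,|\hat k|$ and
\begin{equation}\label{ueq}
\dot u=-\theta u-\left(2+\frac{\nu}{\bar n}\right)|\hat n|^2+2|\hat k|^2-u^2+\frac{\Xi\cdot\hat n}{\bar n}.
\end{equation}
The pair $(\hat k,\hat n)$ is an oscillator of frequency about $2\bar n$. We show that it becomes fast, then bound its energy, and then bound $Q$.

\paragraph{Decay of $\chi$.} By \eqref{ray},
\[
q\equiv\tfrac23-\kappa=\theta^{-2}\left[\,|k-\tfrac13\theta I|^2+2\dot\varphi^2+\tfrac12(\rho+3P)\right].
\]
The function $Y=(\theta-3k_{11}-2u)/\theta$ is $O(\sqrt q)$, and so it is bounded. Eqs.~\eqref{kappa}, \eqref{k11} and \eqref{ueq} give
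\[
\theta^2(Y'+\kappa Y)=\left(\frac d{dt}+\theta\right)(\theta Y)\ge\kappa\theta^2+|\hat n|^2-Kq\theta^2 .
\]
Hence $Y'\ge\frac23-K\sqrt q\ge\frac13-Kq$, and $\int_0^\tau q\,d\tau\ge c\tau-K$. Since $(\ln V\theta^3)'=-3q$, the product $V\theta^3$ decays exponentially. By \eqref{scal}, $V\nu n_2n_3$ is constant, and by \eqref{curv8}, $\nu\max(n_2,n_3)\le\theta^2$. Therefore
\begin{equation}\label{chi}
\chi\le KV\theta^3\le Ke^{-c\tau},\qquad \nu\le\chi\theta .
\end{equation}
With \eqref{twist}, this also gives $V|\Xi|\le K\bar p^{\,2}$.

\paragraph{Energy of the oscillator.} We remove the oscillating terms by a small correction, following the idea of Refs.~\cite{WHU,HHTW}. Put
\[
Z=|\hat k|^2+|\hat n|^2+\tfrac12(\theta-k_{11})u .
\]
Since $\theta|u|\le\chi|\hat k||\hat n|$, we have $Z=(1+O(\chi))(|\hat k|^2+|\hat n|^2)$. Both $\dot\theta$ and $\dot k_{11}$ are $O(\theta^2)$. At late times, Eqs.~\eqref{neq}, \eqref{keq} and \eqref{ueq} thus give
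\[
\dot Z=-(\theta+k_{11})Z+O\!\left(\chi\theta Z+|\Xi|\sqrt Z\right).
\]
For $J=V\sqrt Q\,Z$ it follows that
\[
J'\le\left(\kappa-\tfrac12-y\right)J+K\chi J+K\bar p^{\,2}Q^{-1/4}\sqrt J .
\]
The first term is nonpositive by \eqref{key}, and $\chi$ and $\bar p^{\,2}$ are integrable in $\tau$. Gronwall's inequality bounds $J$, so that
\begin{equation}\label{osc}
V\left(|\hat k|^2+|\hat n|^2\right)\le KQ^{-1/2}\le K .
\end{equation}

\paragraph{Growth of $Q$.} Eq.~\eqref{k11} now reads
\begin{equation}\label{Gamma}
\Gamma\equiv\frac{d}{dt}(Vk_{11})=V|\hat n|^2-\tfrac12V\nu^2+\tfrac12m\mu+O(\bar p^{\,2})\le K ,
\end{equation}
and $y'=-\kappa y+\Gamma/Q$. For $\Psi=\ln Q+4y$ we get
\[
\Psi'\le2\kappa(1-2y)-1+\frac KQ\le\frac KQ .
\]
The last step is clear for $y\ge1/2$. For $y<1/2$ it follows from $2\kappa\le1+2y$, which is contained in \eqref{key}. As $|y|\le1$, we obtain $(e^\Psi)'\le K$ and $Q\le K(1+\tau)$. This completes the proof of (a).

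\paragraph{Exact laws.} Let $\ell=V\nu\sqrt{n_2n_3}$. Then $\ell\le Q/3$ by \eqref{curv8}, and $\ell'=y\ell$ by \eqref{scal}. Eq.~\eqref{key} gives $(\ln(\ell^2/Q))'\ge m_-/Q$. Hence
\begin{equation}\label{Qlow}
Q\ge\frac{9\ell^2}{Q}\ge\frac{9\ell(0)^2}{Q(0)}\,e^{m_-\eta}\to\infty .
\end{equation}
By \eqref{crit}, \eqref{twist}, \eqref{chi} and \eqref{osc}, the product of $V$ with each of $|\hat k|^2$, $|\hat n|^2$, $|v|^2$, $\nu^2$, $\dot\varphi^2$ and $P$ tends to zero. Consequently $m$ and $V\rho$ both tend to $m_\infty=\lim\mathcal E$, and $\Gamma\to m_\infty/2$. Integration of \eqref{Gamma} shows that
\[
Qy=\theta Vk_{11}=\left(\tfrac12m_\infty+o(1)\right)t\theta ,
\]
which is bounded. Multiplying \eqref{key} by $Q$ then gives
\[
Q'=2Qy-m_\infty+o(1).
\]
Thus $Q'$ is bounded, $2\kappa-1=Q'/Q\to0$ and $t\theta\to2$. It follows that $Qy\to m_\infty$ and $Q'\to m_\infty$. We conclude that
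\begin{equation}\label{laws}
Q\sim m_\infty\tau,\qquad\tau\sim2\ln t,\qquad V\sim\tfrac12m_\infty t^2\ln t,\qquad\Omega\sim\frac{3}{2\ln t}.
\end{equation}

Now let $\varphi\to\varphi_*$ with $\lambda>0$. At late times
\begin{equation}\label{late}
0<b\le2b_*,\qquad Q>81b_* .
\end{equation}
Where $\psi\ne0$, the ratio $r=\zeta/\psi$ obeys
\[
r'=-(1-\kappa)r-b-\frac{r^2}{Q},\qquad(\ln|\psi|)'=\frac rQ .
\]
Under \eqref{late}, $r'$ is negative at $r=9b_*$ and positive at $r=-9b_*$. If $|r|\le9b_*$ at some late time, this therefore persists and $\psi$ never vanishes afterwards. Then $r'=-r/2-b_*+o(1)$, so $r\to-2b_*=-\lambda m_\infty$. By \eqref{laws}, $(\ln|\psi|)'=-(\lambda+o(1))/\tau$, which is \eqref{lograte}.

Otherwise $|\zeta|\ge9b_*|\psi|$ at all late times. Eq.~\eqref{master} then gives $(\zeta^2)'\le-\frac29\zeta^2$, and so $\psi=O(t^{-c})$.

To realize the first alternative, fix $\gamma(0)$ and take comoving dust with $k=\theta I/3$, $\dot\varphi=0$ and small $\psi(0)\ne0$. Determine $\theta(0)$ from \eqref{con}. Since $\mathcal E$ does not increase, $\varphi$ stays close to $\varphi_*$ and converges to it. If $\rho(0)$ is small, $\ell(0)^2/Q(0)$ is large, so by \eqref{Qlow} the conditions \eqref{late} hold for all $t\ge0$. As $r(0)=0$, the law \eqref{lograte} follows. This proves (b).

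\bigskip
\noindent\textbf{3) Case of types IV, V, VII$_h$ and VI$_h$ with $h<-1$}
\medskip

We return to the notation of case 1. These are exactly the types in which both eigenvalues of $B$ have positive real part. Here $v=0$. Put $\Delta=x-\xi$. Eqs.~\eqref{con}, \eqref{curv}, \eqref{momcon} and \eqref{xxi} give
\begin{equation}\label{Delta}
\frac{|\hat B-\hat k|^2}{\theta^2}+\frac{2\mathcal E}{Q}=2\Delta-\tfrac32\Delta^2,\qquad
\Delta'=-(\kappa+\xi)\Delta+\frac mQ .
\end{equation}
Thus $0<\mathcal E/Q\le\Delta$. From \eqref{Delta} and \eqref{momcon} we also get $|\hat B|^2/\theta^2=\xi-\frac32\xi^2+O(\sqrt\Delta)$. Hence
\begin{equation}\label{near}
\kappa=\xi+O(\sqrt\Delta),\qquad\xi'=O(\sqrt\Delta),
\end{equation}
where the implied constants are absolute.

Fix $0<\delta<1/12$, and take data with $\xi(0)>\frac12+2\delta$ and small $\Delta_0=\Delta(0)$. As long as $\kappa\ge\frac12+\delta$, we have $Q\ge Q(0)e^{2\delta\tau}$. Since $\mathcal E$ does not increase for dust, Eq.~\eqref{Delta} yields
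\[
\frac{\mathcal E}{Q}\le\Delta_0e^{-2\delta\tau},\qquad
\Delta'\le-\tfrac12\Delta+\Delta_0e^{-2\delta\tau},\qquad
\Delta\le4\Delta_0e^{-2\delta\tau}.
\]
By \eqref{near}, $|\kappa-\xi(0)|$ is then at most an absolute constant times $\sqrt{\Delta_0}/\delta$. For small $\Delta_0$ this is less than $\delta$, so $\kappa>\frac12+\delta$ holds for all times by continuity. Finally $\varphi'^2\le\mathcal E/Q$, and therefore
\begin{equation}
\int_0^\infty|\varphi'|\,d\tau\le\frac{\sqrt{\Delta_0}}{\delta}.
\end{equation}
The scalar converges, and its total displacement is as small as we wish.

The conditions on $\xi(0)$, $\Delta_0$ and $|\varphi(0)-\varphi_0|$ are open, so it remains to show that they can be met. Replace the inner product on the ideal by $\int_0^\infty(e^{-sB}\cdot\,,e^{-sB}\cdot\,)\,ds$. The symmetric part of $B$ is then positive definite, that is, $|\hat B|^2<2a^2$. For small $\Delta_0>0$ set $\varphi=\varphi_0$, $\dot\varphi=0$, $v=0$, $\hat k=\hat B$ and
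\[
\theta=\frac{6a^2+|\hat B|^2}{a(2-3\Delta_0)},\qquad x=\frac{2a}{\theta}+\Delta_0,\qquad
\rho=\theta^2\left(\Delta_0-\tfrac34\Delta_0^2\right).
\]
These values satisfy the constraints, in the form of \eqref{momcon} and the first equation of \eqref{Delta}. As $\Delta_0\to0$, $\xi(0)$ tends to $4a^2/(6a^2+|\hat B|^2)>1/2$, so a suitable $\delta$ exists. This proves (c).\hfill$\square$

\section{Conclusion}\label{sec4}

By Heintze's theorem~\cite{Heintze}, a simply connected Lie group carries a left-invariant metric of negative sectional curvature exactly when it is solvable, its derived algebra has codimension one, and some $\ad_X$ has only eigenvalues of positive real part on that algebra. In three dimensions these are the groups of case 3 (see also Ref.~\cite{Milnor}). If $m$ is not constant, we may choose $\varphi_0$ in (c) with $m_\varphi(\varphi_0)\neq0$. For the matter considered here we thus obtain the following criterion.

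\emph{Under \eqref{H} and outside the special class, all expanding universes of a given type I--VIII relax to general relativity if and only if the group admits no left-invariant metric of negative sectional curvature.}

The potential $\ln A+\ln C$ fixes the possible end points of the relaxation, while the geometry decides whether they must be reached. Matter need not dominate. Type VIII and the open Friedmann universe both have $\Omega\to0$, but the first always relaxes and the second in general does not. The result is new, as far as we know, already for $C=1$. Since $m$ stays between positive constants, the decay rates of $\alpha+\hat\beta$ also hold in the proper time of the metric $C^2g_{\mu\nu}$ felt by the particles.

Taking $m$ and $\varphi$ constant gives a statement in general relativity. For all expanding massive Einstein--Vlasov data of types I, II, VI$_0$, VII$_0$ and VIII with bounded momenta, the particle velocities and $P/\rho$ tend to zero. The law for $\Omega$ in \eqref{laws} agrees with the expansion for non-tilted dust in Ref.~\cite{HHTW}, which its authors describe as not fully rigorous, and with the $1/\ln t$ behavior found for tilted fluids in Ref.~\cite{HL}.

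The theorem does not cover a self-interacting potential, type IX, inhomogeneities, or peculiar velocities in class B. In the last case a homogeneous particle flux can change the comoving particle number, and the bounds on $Q$ and $\bar p$ would need a new proof. Part (c) concerns open sets of data, and we do not claim that every solution of those types freezes.

\end{document}
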